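\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\GF}{\mathrm{GF}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\SU}{\mathrm{SU}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}\newcommand{\PSp}{\mathrm{PSp}}\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Inn}{\mathrm{Inn}}\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\A}{\mathrm A}\newcommand{\B}{\mathrm B}\newcommand{\D}{\mathrm D}
\newcommand{\E}{\mathrm E}\newcommand{\F}{\mathrm F}\newcommand{\G}{\mathrm G}
\newcommand{\M}{\mathrm M}\newcommand{\T}{\mathcal T}\newcommand{\eps}{\varepsilon}
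\newcommand{\wt}{\widetilde}\newcommand{\udot}{{}^{\textstyle .}}

\begin{document}
\title[Strongly real Beauville groups]{Strongly real Beauville structures for finite simple and quasisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let a finite group $G$ act faithfully on two curves $\mathcal C_1$ and $\mathcal C_2$ of genus at least $2$, so that each quotient map is a cover of the projective line with three branch points. If the diagonal action is free, then $(\mathcal C_1\times\mathcal C_2)/G$ is a \emph{Beauville surface of unmixed type}. These surfaces were introduced by Catanese \cite{Cat}. Bauer, Catanese and Grunewald \cite{BCG} showed how to read their existence, and the existence of a real structure on them, from the group $G$.

\begin{definition}
A \emph{triple} of $G$ is a sequence $\T=(x,y,z)$ of generators with $xyz=1$. Let $\Sigma(\T)$ be the set of conjugates of powers of $x$, $y$ and $z$. Two triples are \emph{disjoint} if $\Sigma(\T_1)\cap\Sigma(\T_2)=\{1\}$. A pair of disjoint triples is a \emph{Beauville structure}, and a group which has one is a \emph{Beauville group}.
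\end{definition}

The usual condition $1/o(x)+1/o(y)+1/o(z)<1$ holds automatically for the groups considered here, since a finite quotient of a non-hyperbolic triangle group is soluble or is $\Alt(5)$.

\begin{definition}
An automorphism \emph{inverts} the triple $(x,y,z)$ if it inverts $x$ and $y$. A Beauville structure is \emph{strongly real} if its triples are inverted by two automorphisms in the same coset of $\Inn(G)$. In this case $G$ is a \emph{strongly real Beauville group}.
\end{definition}

The surface defined by a strongly real structure is real.

Fairbairn, Magaard and Parker \cite{FMP} proved that every finite quasisimple group other than $\Alt(5)$ and $\SL_2(5)$ is a Beauville group. The simple case is due independently to Guralnick and Malle \cite{GM2}, and for large groups to Garion, Larsen and Lubotzky \cite{GLL}. None of these papers controls the reality of the structures found. Bauer, Catanese and Grunewald \cite[Section 5.4]{BCG} conjectured that all but finitely many non-abelian finite simple groups are strongly real Beauville groups. Fairbairn \cite[Conjecture 1]{F2} proposed the exact list of exceptions, and in \cite{F1} he extended the original conjecture to quasisimple groups. We prove all three conjectures.

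\begin{theorem}\label{main}
A non-abelian finite simple group is a strongly real Beauville group if and only if it is not isomorphic to $\Alt(5)$, $\M_{11}$ or $\M_{23}$.
\end{theorem}

\begin{theorem}\label{mainq}
All but finitely many finite quasisimple groups are strongly real Beauville groups.
\end{theorem}

The following cases were known; see also the survey \cite{F3}.
\begin{itemize}
\item Fuertes and Gonz\'alez-Diez \cite{FG} treated $\Alt(n)$ for $n\ge7$.
\item Fuertes and Jones \cite{FJ} treated $\PSL_2(q)$ and $\SL_2(q)$ for $q>5$.
\item Fairbairn \cite{F1} treated the sporadic groups and the Tits group, finding the exceptions $\M_{11}$ and $\M_{23}$.
\item In \cite[Section 2]{F2} Fairbairn treated the Suzuki groups and reported a computer verification of his conjecture for all simple groups of order at most $10^8$.
\end{itemize}
We use these results, and what we prove is the following.

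\begin{theorem}\label{new}
Let $G$ be either a simply connected quasisimple group of Lie type, not of type $\A_1$ or ${}^2\B_2$, with $|G/Z(G)|>10^8$, or a double cover $2\udot\Alt(n)$ with $n\ge13$. Then $G/Z$ is a strongly real Beauville group for every $Z\le Z(G)$.
\end{theorem}

The proof of Theorem~\ref{new} needs no machine computation. We do not decide the finitely many proper covers which these results leave out.

There are three sources of inverted triples. For classical groups we use pairs of companion matrices, that is, the hypergeometric groups of Levelt and of Beukers and Heckman \cite{BH}. Their rigidity supplies the inverting automorphism, and we remove the reflection or transvection from the triple so that the construction can be used twice. For exceptional groups in characteristic $2$, we observe that the congruence behind Gow's Theorem \cite{Gow} forces an involution to fix a solution. For exceptional groups in odd characteristic, we count triangles of Chevalley involutions by the eigenvalue method of Gowers \cite{Gowers}. The idea of drawing the two triples from two maximal tori, and of discarding the solutions which lie in overgroups, comes from \cite{FMP,GLL,GM2}.

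Section~\ref{S2} contains the two existence theorems, and Section~\ref{S3} studies hypergeometric groups. The classical groups, the exceptional groups and the covers of alternating groups occupy Sections~\ref{S4}, \ref{S5} and \ref{S6}. The proofs are assembled in Section~\ref{S7}. Facts about individual small groups are taken from the {\sc Atlas} \cite{ATLAS}.

\section{Preliminary results}\label{S2}

Throughout, $q=p^a$ with $p$ prime, $\Phi_e$ is the $e$th cyclotomic polynomial, and $r_e$ is a Zsigmondy prime for $q^e-1$. The \emph{projective order} of a matrix is its order modulo scalars.

A triple $\T$ of a quasisimple group $G$ is \emph{centre-free} if $\Sigma(\T)\cap Z(G)=1$. We call $G$ \emph{good} if it has two triples such that
\begin{itemize}
\item they are inverted by automorphisms in the same coset of $\Inn(G)$;
\item their images in $G/Z(G)$ are disjoint; and
\item at least one of them is centre-free.
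\end{itemize}
All the automorphisms that we use preserve every subgroup of $Z(G)$. Indeed $Z(G)$ is cyclic except in type $\D_n$ with $n$ even, and there they are inner-diagonal.

\begin{lemma}\label{centre}
If $G$ is good, then $G/Z$ is a strongly real Beauville group for all $Z\le Z(G)$.
\end{lemma}
\begin{proof}
Suppose that elements of $\Sigma(\T_1)$ and $\Sigma(\T_2)$ agree modulo $Z$. Then both are central, so one of them is trivial.
\end{proof}

\begin{lemma}\label{size}
Let $\zeta$ be algebraic over $\GF(p)$, with $\zeta^{q^e}=\zeta^{\pm1}$ and $o(\zeta)>q^{e/2}+1$. Then the elements $\zeta^{\pm p^j}$, $0\le j<ae$, are distinct.
\end{lemma}
\begin{proof}
Otherwise $\zeta^{p^j}=\zeta^{\pm1}$ with $0<j<ae$. We may replace $j$ by $ae-j$, so assume that $j\le ae/2$. Then $o(\zeta)\le p^j+1$, a contradiction.
\end{proof}

\begin{lemma}\label{unip}
Let $p$ be odd and let $u_1,u_2$ be unipotent matrices with one of the following pairs of Jordan types:
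\begin{enumerate}
\item $(d)$ and $(d-2,2)$, with $d\ge4$;
\item $(d-1,1)$ and $(d-5,5)$, with $d\ge8$;
\item $(d)$ and $(d-4,2,2)$, with $d\ge7$ and $(d,p)\ne(7,3)$.
\end{enumerate}
Then the elements of order $p$ in $\langle u_1\rangle$ and in $\langle u_2\rangle$ have different Jordan types.
\end{lemma}
\begin{proof}
The $p^j$th power of a block of size $m$ has $\min(m,p^j)$ blocks, whose sizes differ by at most one. In the three cases, an element of order $p$ in $\langle u_1\rangle$ therefore has $p^k$, $p^k+1$ and $p^k$ blocks for some $k\ge0$. If $u_2$ has order $p$, this proves the claim. If $u_2$ has order $p^{j+1}$ with $j\ge1$, then $u_2^{p^j}$ has $p^j+2$ blocks in (i), $6$ or $p^j+5$ blocks in (ii), and $p^j+4$ blocks in (iii). These numbers do not have the required form.
\end{proof}

For the rest of this section $G=\mathbf G^F$ is quasisimple, where $\mathbf G$ is a simply connected simple algebraic group and $F$ is a Steinberg endomorphism. A \emph{Chevalley involution} is an involutory automorphism $\tau$ of $\mathbf G$ which commutes with $F$ and inverts a maximal torus. One is given by $x_{\pm\alpha}(u)\mapsto x_{\mp\alpha}(-u)$ for simple roots $\alpha$. We work in the semidirect product $G\langle\tau\rangle$, and put $\Omega=\tau^G$ and $K=C_G(\tau)$.

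\begin{lemma}\label{tau}
\begin{enumerate}
\item Every semisimple element of $G$ is inverted by an element of $G\tau$.
\item Let $p$ be odd and $b\in\Omega$. Every regular semisimple class of $G$ contains exactly $|K|$ elements inverted by $b$. They are its elements of the form $bc$ with $c\in\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s\in G$ be semisimple. Some $\mathbf G$-conjugate $\tau'$ of $\tau$ inverts a maximal torus $\mathbf T$ containing $s$. So the elements of $\mathbf G\tau$ which invert $s$ form the $F$-stable coset $\tau'C_{\mathbf G}(s)$. As $C_{\mathbf G}(s)$ is connected \cite{St}, this coset has $|C_G(s)|$ elements fixed by $F$. This gives (i).

If $s$ is regular, the coset is $\tau'\mathbf T$, and all its elements are $\mathbf T$-conjugate to $\tau'$. For odd $p$ the group $C_{\mathbf G}(\tau)$ is connected \cite{St}, so the $F$-fixed elements of the coset lie in $\Omega$. Hence there are $|G|$ pairs $(b,y)\in\Omega\times s^G$ in which $b$ inverts $y$, that is, $|K|$ for each $b$. For such a pair $by$ also inverts $y$, so $by\in\Omega$. Conversely, $b$ inverts $bc$ for all $c\in\Omega$.
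\end{proof}

\begin{theorem}\label{even}
Let $p=2$, let $C_1$ and $C_2$ be regular semisimple classes of $G$, and let $z\in G$ be semisimple and non-central. Put $\mathcal X=\{x\in C_1\mid x^{-1}z\in C_2\}$.
\begin{enumerate}
\item We have $|\mathcal X|_2=|C_G(z)|_2$, and some element of $G\tau$ inverts both $z$ and an element $x\in\mathcal X$.
\item If $z$ is regular and $\langle x,z\rangle\neq G$ for an even number of $x\in\mathcal X$, then we may choose $x$ in (i) with $\langle x,z\rangle=G$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $x_i\in C_i$, the structure constant formula reads
$$|\mathcal X|=\frac{|C_G(z)|}{|C_G(x_1)||C_G(x_2)|}\sum_{\chi\in\mathrm{Irr}(G)}\chi(x_1)\chi(x_2)\frac{|z^G|\chi(z^{-1})}{\chi(1)}.$$
Gow's argument \cite{Gow}, in the form given in the proof of \cite[Theorem 2.6]{FMP}, shows that the sum is prime to $p$: modulo a prime ideal above $p$, only the Steinberg character contributes. So $|\mathcal X|_2=|C_G(z)|_2$.

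Let $C^*$ consist of $C_G(z)$ and the elements of $G\tau$ which invert $z$. By Lemma~\ref{tau}, it is a group of order $2|C_G(z)|$. Let $g\in C^*$ send $x$ to $x^g$ if $g\in G$, and to $(x^{-1})^g$ otherwise. This is an action on $\mathcal X$, because in the second case $(x^{-1})^g\in C_1$ and $x^gz=((zx^{-1})^{-1})^g\in C_2$. A Sylow $2$-subgroup of $C^*$ is too large to act semiregularly, so some involution $g\in C^*$ fixes some $x$. As $|C_G(x)|$ is odd, $g\in G\tau$. This proves (i).

In (ii), the elements $x$ with $\langle x,z\rangle=G$ form an invariant set of odd size, and the same argument applies.
\end{proof}

\begin{theorem}\label{odd}
Let $p$ be odd. Let $S_1$ and $S$ be inverse-closed unions of $k_1$ and $k$ regular semisimple classes of $G$. Put $\gamma=|K|^2/|G|$, $\delta_1=k_1\gamma$ and $\delta=k\gamma$. Assume that
\begin{enumerate}
\item every non-trivial irreducible character of $G$ has degree at least $m$; and
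\item whenever $b\in\Omega$ inverts $x\in S_1$, it inverts at most $\nu$ elements $y\in S$ with $\langle x,y\rangle\ne G$.
\end{enumerate}
If
\begin{equation}\label{ineq}
\delta^2-\delta(1-\delta)\sqrt{\frac{1-\delta_1}{\delta_1m}}>\frac{\nu}{|\Omega|},
\end{equation}
then $G$ has a triple in $S_1\times S\times S$ which is inverted by an element of $\Omega$.
\end{theorem}
\begin{proof}
Join $b,c\in\Omega$ when $bc\in S$. By Lemma~\ref{tau}, this is a regular $G$-invariant graph of valency $\delta|\Omega|$. Its adjacency matrix, divided by $|\Omega|$, is $\delta P+B$, where $P$ is the orthogonal projection onto the constant functions, $B$ is symmetric, $BP=0$ and $\operatorname{tr}B^2=\delta(1-\delta)$. Define $B_1$ from $S_1$ in the same way.

As $G$ is transitive on $\Omega$, each eigenspace of $B_1$ with non-zero eigenvalue is a $G$-module with no trivial constituent. So it has dimension at least $m$, and $\|B_1\|^2\le\delta_1(1-\delta_1)/m$. The proportion of $(a,b,c)\in\Omega^3$ with $(ab,bc,ca)\in S_1\times S\times S$ is therefore
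$$\delta_1\delta^2+\operatorname{tr}(B_1B^2)\ge\delta_1\delta^2-\delta(1-\delta)\sqrt{\delta_1(1-\delta_1)/m}.$$
Those with $\langle ab,bc\rangle\ne G$ account for a proportion of at most $\delta_1\nu/|\Omega|$. By \eqref{ineq} some $(ab,bc,ca)$ generates $G$, and $b$ inverts this triple.
\end{proof}

\section{Generation of classical groups}\label{S3}

Let $f$ and $g$ be coprime monic polynomials in $X$ of degree $d\ge3$ over a finite field of characteristic $p$, with $f(0)g(0)\ne0$. Let $x$ and $w$ be their companion matrices, acting on $V$. Put
$$t=x^{-1}w,\qquad H=\langle x,w\rangle.$$
Then $t-1$ has rank one, and we let $v$ span its image. We shall always have $\det x=1$ and $\det w=\pm1$. So $t$ is a transvection, or $p$ is odd and $t$ is a reflection.

By Levelt's Theorem, $H$ is absolutely irreducible, and any two matrices with characteristic polynomials $f$ and $g$ and with difference of rank one are simultaneously conjugate to $x$ and $w$. See \cite[Section 3]{BH}; the proofs work over any field. Irreducibility implies that the vectors $x^iv$ span $V$. We also use the rank one formula
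\begin{equation}\label{rankone}
\frac{\det(X-ht)}{\det(X-h)}=1-\lambda\big((X-h)^{-1}hv\big)\qquad(h\in\GL(V)),
\end{equation}
where $t(u)=u+\lambda(u)v$.

\begin{lemma}\label{forms}
\begin{enumerate}
\item There is a non-degenerate symmetric bilinear form $J$ for which $x$ and $t$ are self-adjoint. So the inverse of the $J$-adjoint defines an automorphism $\beta$ of $H$ which inverts $x$ and $t$.
\item If the field is $\GF(q^2)$, and the roots of $f$ and of $g$, counted with multiplicity, are permuted by $\zeta\mapsto\zeta^{-q}$, then $H\le\GU_d(q)$.
\item If the roots are permuted by $\zeta\mapsto\zeta^{-1}$, then $H$ preserves a non-degenerate bilinear form. It is alternating if $t$ is a transvection, and symmetric if $t$ is a reflection. The linear map $c:x^iv\mapsto x^{-i}v$ multiplies the form by $-1$ or by $1$ respectively, and conjugation by $c$ inverts $x$ and $t$.
\item In (iii), suppose that $p=2$ and $f(1)\ne0$. Then $H$ preserves a quadratic form if and only if $g(1)=0$. In that case $c$ preserves it too, and $c-1$ has rank $d/2$.
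\end{enumerate}
\end{lemma}
\begin{proof}
The forms come from Levelt's Theorem, applied to $(x^{T},x^{T}t^{T})$, to the conjugate inverse transposes of $x$ and $w$, and to their inverse transposes. In (i), $J$ is symmetric because $J(x^iv,x^jv)$ depends only on $i+j$.

In (iii) the form is symmetric or alternating, by irreducibility. For odd $p$ the nature of $t$ decides which. For $p=2$ the isotropic vectors form a non-zero invariant subspace, so the form is alternating. The map $c$ is well defined since $f$ is self-reciprocal up to sign. Its properties follow because $cv=v$ and $(x^iv,x^jv)$ depends only on $j-i$.

In (iv), scale $v$ so that $t(u)=u+(u,v)v$. The only $x$-invariant quadratic form with the given polarization is $Q(u)=(u,(1+x)^{-1}u)$, and $t$ preserves $Q$ if and only if $Q(v)=1$. By \eqref{rankone}, $g(1)=f(1)(1+Q(v))$. Uniqueness shows that $c$ preserves $Q$. Finally put $s=x+x^{-1}$, which is invertible, and $U=\langle s^iv\mid i\ge0\rangle$. Then $V=U\oplus xU$, and $c-1$ annihilates $U$ and maps $xU$ onto $U$.
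\end{proof}

When $t$ is an involution, that is, when $\det w=-1$, we define
$$\T(f,g)=(x,\,x^t,\,w^{-2}).$$
The product of the entries is $1$, and any automorphism which inverts $x$ and $t$ inverts $\T(f,g)$. The entries generate a subgroup of index at most $2$ in $H$. So $\T(f,g)$ is a triple of any perfect normal subgroup of $H$ which contains $x$.

We need the following classification. For transvections see \cite[Theorem II]{Kan} and \cite[Theorem 1.4]{Eb}; for reflections see \cite{Wag,ZS}.

\begin{theorem}\label{refl}
Let $d\ge3$, and let $N$ be a finite irreducible subgroup of $\GL_d(\overline{\GF(p)})$ generated by transvections or, for odd $p$, by reflections. Then one of the following holds.
\begin{enumerate}
\item[(a)] $N$ contains $\SL_d(q_0)$, $\SU_d(q_0)$, $\Sp_d(q_0)$ or $\Omega_d^{\eta}(q_0)$, in its natural representation, with index at most $2$.
\item[(b)] $N$ is monomial, an extension of a non-scalar diagonal group by $\Sym(d)$.
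\item[(c)] $N$ is $\Sym(d+1)$ or $\Sym(d+2)$ on the heart of its permutation module.
\item[(d)] $p=2$, and $N$ is $3\udot\Alt(6)$ with $d=3$ or $3\udot\PSU_4(3).2$ with $d=6$.
\item[(e)] $p$ is odd, $d\le8$, and $N$ comes from an exceptional complex reflection group by reduction modulo $p$, or is $2\times3\udot\Alt(7)$ with $d=3$, or is $4\udot\PSL_3(4).2$ with $d=4$.
\end{enumerate}
If $p$ is odd and $N$ is generated by transvections, then (a) holds.
\end{theorem}

In (d) and (e), every element of the normalizer of $N$ has projective order at most $30$, with no prime divisor greater than $7$. For $d=7$ and $d=8$ the only groups in (e) are $W(\E_7)$ and $W(\E_8)$, and each is its own normalizer in the orthogonal group.

Now let $\Gamma\ge H$ be $\GL_d(q)$, $\GU_d(q)$, $\Sp_d(q)$ or $\mathrm O_d^\eta(q)$, and let $\mu$ be its group of scalars.

\begin{lemma}\label{gen}
Suppose that the following hold.
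\begin{enumerate}
\item[(G0)] There is no $k>1$ for which $f$ and $g$ are both polynomials in $X^k$.
\item[(G1)] Some root of $fg$ has order greater than $d+2$ modulo $\mu$.
\item[(G2)] If $d\le8$ (or $d\le6$, when $p=2$), then $H$ has an element whose projective order exceeds $30$ or has a prime divisor greater than $7$.
\item[(G3)] If $\Gamma$ is linear or unitary, then $H$ has an element of projective order greater than both $2q^{(d-1)/2}$ and $q^{\lfloor d/2\rfloor+1}/(q-1)$. Otherwise, for some $h\in H$, the characteristic polynomial of $h^2$ is defined over no proper subfield of $\GF(q)$.
\end{enumerate}
If $p=2$ and $\Gamma$ is symplectic, suppose also that $H$ preserves no quadratic form. Then $H\ge\Gamma'$. If $p$ is odd and $t$ is a transvection, then {\rm(G1)} and {\rm(G2)} may be omitted.
\end{lemma}
\begin{proof}
Extend scalars to the algebraic closure, and let $N=\langle t^H\rangle$. Suppose that $H$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_k$ with $k>1$. If $t$ fixes every summand, then $x$ and $w$ permute them cyclically, contrary to (G0). So $N$ has just one homogeneous component. As $t-1$ has rank one, $N$ is irreducible. Theorem~\ref{refl} therefore applies to $N$.

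If $t$ moves a summand, then the $V_i$ are lines and $t$ acts as a transposition. One of $x$ and $w$ acts as a $d$-cycle and the other has two cycles, so
\begin{equation}\label{shape}
\{f,g\}=\{X^d-c_0,\ (X^j-c_1)(X^{d-j}-c_2)\}.
\end{equation}
By (G0), $j\ne d/2$. Thus the $c_i$ can be read off from the coefficients, and the symmetry of the roots imposed by $\Gamma$ puts them in $\mu$. This contradicts (G1). Hence $H$ is primitive.

In case (b) with $d\ge5$, the diagonal subgroup is the soluble radical of $N$, which contradicts primitivity. In case (b) with $d\le4$, the group $H$ is soluble and primitive, so its projective image lies in $3^2.\SL_2(3)$ or $2^4.\Sp_4(2)$. This case, (d) and (e) are excluded by (G2). In case (c) we have $H\le\mu\times N$, contrary to (G1).

So (a) holds, and modulo scalars $H$ lies in the corresponding general or conformal group over $\GF(q_0)$. Suppose that $N\not\ge\Gamma'$.

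Let $\Gamma$ be linear or unitary. Then either $N$ is linear or unitary with $q_0^2\le q$, or $N$ is symplectic or orthogonal with $q_0\le q$. By \cite[Section 2]{GMPS}, projective orders in $H$ are at most $2q_0^{d-1}$ or $q_0^{\lfloor d/2\rfloor+1}/(q_0-1)$ respectively. This contradicts (G3).

Let $\Gamma$ be symplectic or orthogonal. Then $N$ has the same type and $q_0<q$. Each $h\in H$ is an isometry and a scalar multiple of a similitude over $\GF(q_0)$, so $h^2$ is defined over $\GF(q_0)$. This again contradicts (G3).
\end{proof}

In our applications (G0) can be read off from the roots, with the help of Lemma~\ref{size}. Indeed, let $k$ be prime. If $k=p$, a polynomial in $X^k$ has only multiple roots. If $k\ne p$, its roots and their multiplicities are invariant under multiplication by $k$th roots of unity.

For $\zeta$ with $\zeta^{q^e}=\zeta^{\pm1}$, put
$$R_e(\zeta)=\prod_{i=0}^{e-1}(X-\zeta^{q^i})(X-\zeta^{-q^i}).$$
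This is the characteristic polynomial of an element of a cyclic torus of order $q^e\mp1$ in an orthogonal group of dimension $2e$ and type $\pm$. Suppose that $R_e(\zeta)$ divides $f$ or $g$, that $o(\zeta^2)>q^{e/2}+1$, and that every root of that polynomial whose square has order $o(\zeta^2)$ is a root of $R_e(\zeta)$. Then Lemma~\ref{size} gives (G3) for the symplectic and orthogonal groups. We use this without further comment.

It remains to control the coset of $c$, and the lift to the spin group. Let $q$ be odd, $\Gamma=\mathrm O(V)$, $n=\lfloor d/2\rfloor$ and $Y=X+X^{-1}$. Define monic polynomials $\wt f$ and $\wt g$ by
\begin{align*}
f&=X^n\wt f(Y),&g&=(X^2-1)X^{n-1}\wt g(Y)&&(d=2n),\\
f&=(X-1)X^n\wt f(Y),&g&=(X+1)X^n\wt g(Y)&&(d=2n+1).
\end{align*}
Let $\theta$ run over the roots of $\wt f$, and write $\equiv$ for equality modulo squares. Put
$$\iota(f,g)=\prod_\theta\wt g(\theta)\quad(d\text{ even}),\qquad\iota(f,g)=\wt g(2)^n\prod_\theta\wt g(\theta)\quad(d\text{ odd}).$$
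An isometry $h$ without eigenvalue $-1$ has spinor norm $\det\frac12(1+h)$ \cite{Zas}. So $x\in\Omega(V)$ if and only if $\prod(\theta+2)$ is a square. In that case, if $d$ is even, the spinor norm of $-x$ shows that $\det V\equiv f(1)$.

\begin{lemma}\label{orth}
Suppose that $x\in\Omega(V)$ and $H\ge\Omega(V)$.
\begin{enumerate}
\item Up to similarity, the pair $(V,c)$ depends only on $d$, on the type of $V$, and on $\iota(f,g)$ modulo squares.
\item $\T(f,g)$ lifts to a triple of $\Spin(V)$ which is inverted by the automorphism induced by $c$.
\item Suppose that $x$ has odd order. Suppose also that the $2$-part of $w$ is a reflection, or that $d$ is odd and the $2$-part of $w^2$ is an involution whose $(-1)$-eigenspace has dimension $4$. Then the lift can be chosen to be centre-free.
\end{enumerate}
\end{lemma}
\begin{proof}
Scale the form so that $(v,v)=1$, and put $s=x+x^{-1}$. The fixed space $V^+$ of $c$ is spanned by the vectors $s^iv$. Formula \eqref{rankone} gives $g/f=((X+x)(X-x)^{-1}v,v)$. Averaging this with the same expression for $x^{-1}$ gives
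$$\big((Y-s)^{-1}v,v\big)=\frac{g}{(X-X^{-1})f},$$
which is $\wt g/\wt f$ for even $d$ and $\wt g/((Y-2)\wt f)$ for odd $d$. The Gram matrix of $v,sv,s^2v,\dots$ is the Hankel matrix of this rational function. Its determinant is the resultant of the denominator and the numerator, up to a sign depending only on $d$.

Thus if $d$ is even, then $\dim V^+=n$ and $\det V^+\equiv\pm\iota(f,g)$. If $d$ is odd, then $\dim V^+=n+1$ and $\det V^+\equiv\pm\wt g(2)\prod\wt g(\theta)$, while the spinor norm of $-w$ gives $\det V\equiv\wt g(2)$. In this case the even-dimensional eigenspace of $c$ has determinant $\pm\iota(f,g)$. Part (i) follows from Witt's Theorem.

Let $\hat x\in\Spin(V)$ lift $x$. In the Clifford algebra $v^2=1$, and we take the triple $(\hat x,v\hat xv,(\hat xv)^{-2})$. Over the algebraic closure, $x$ is the square of the isometry $y=(1+x)(2+s)^{-1/2}$, where the square root is a polynomial in $s$. As $c$ inverts $y$, it sends a lift $\hat y$ to $\pm\hat y^{-1}$. So it inverts $\hat x=\pm\hat y^2$. Since $c$ commutes with $t$, it also inverts $v\hat xv$. This proves (ii).

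For (iii), choose $\hat x$ of odd order. In the first case the $2$-part of $\hat xv$ is a vector of norm $1$, so $(\hat xv)^2$ has odd order. In the second case both lifts of the involution are non-central involutions.
\end{proof}

\section{Classical Beauville groups}\label{S4}

In this section $G$ is a simply connected classical group, not of type $\A_1$, with $|G/Z(G)|>10^8$. We write $x_i$ and $w_i$ for the matrices belonging to the triple $\T_i$. Our proofs of disjointness use only orders, eigenvalues and Jordan types. They are therefore unaffected when one triple is conjugated in $\GL(V)$.

\subsection{Linear and unitary groups}

Let $G=\SL_d^\eps(q)$, where $\eps=-$ denotes the unitary case. Then $q\ge11$ if $d=3$, $q\ge4$ if $d=4$, and $q\ge3$ if $d=5$. Put $N_e=|(\eps q)^e-1|$, so that $|\mu|=N_1$. When $o(\zeta)$ divides $N_e$, put $P_e(\zeta)=\prod_{i=0}^{e-1}(X-\zeta^{(\eps q)^i})$.

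\begin{lemma}\label{A1}
If $d$ is odd or $q$ is even, then $G$ is good.
\end{lemma}
\begin{proof}
Let $m$ be the largest divisor of $N_d$ which is prime to $N_1$. Then $m\ge N_d/(dN_1)$. Choose $\zeta_1$ of order $m$ and put
$$\T_1=\T\big(P_d(\zeta_1),(X+1)^d\big).$$
Here $\zeta_1$ has order $m$ modulo $\mu$, the projective order of $x_1$ is $m$, and $w_1^2$ is unipotent. So $\T_1$ is centre-free.

Choose $\zeta_2$ of order $N_{d-1}$, and let $f=(X-\xi)P_{d-1}(\zeta_2)$, where $\xi$ makes the product of the roots equal to $1$. Then $\xi$ generates $\mu$. Let the roots of $g$ be the negatives of the roots of $f$ if $q$ is odd, and their inverses if $q$ is even. By Lemma~\ref{size}, $f$ and $g$ are coprime unless $G=\SL_d(2)$. Put $\T_2=\T(f,g)$. The order of $\zeta_2$ modulo $\mu$ is $N_{d-1}/N_1$, and the projective order of $x_2$ is $N_{d-1}/\gcd(d,N_1)$. The entries of $\T_2$ have orders dividing $N_{d-1}$, which is prime to $pm$.

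For $G=\SL_d(2)$ we take instead $g=(X^2+X+1)P_{d-2}(\zeta)$ with $o(\zeta)=r_{d-2}$. If $d=8$, we take a product of irreducible polynomials of degrees $3$ and $5$. Then every element of prime order in $\Sigma(\T_2)$ has odd order and fixes a non-zero vector, whereas no non-trivial power of $x_1$ fixes one.

The orders given above satisfy (G1)--(G3), except for $\SU_9(2)$ and $\SU_6(2)$. For $\SU_9(2)$ we have $m=19$ and only (G3) fails. It is not needed, as $\SU_9(2)$ has no proper subgroup as in Theorem~\ref{refl}(a).

For $\SU_6(2)$ the triple $\T_2$ still generates, since $x_2$ has projective order $11$, which does not divide $|\Sp_6(2)|$. Let $\omega$ have order $3$. Replace $\T_1$ by $\T(\Phi_7,g)$, where the roots of $g$ are $1$, $\omega^2$ and $\omega$ times the four primitive fifth roots of unity. This triple is centre-free, and its orders are $7$, $7$ and $15$. We follow the proof of Lemma~\ref{gen}. Both polynomials are squarefree, so \eqref{shape} fails and $H$ is primitive. If $N\le\Sp_6(2)$, then $x$ and $t$ lie in $\Sp_6(2)$; but $g$ is not self-reciprocal. Finally, $w$ has projective order $15$, and $\Aut(\PSU_4(3))$ has no element of that order. So $H=G$.

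In every case we have two triples with disjoint images. They are inverted by automorphisms $\beta_1$ and $\beta_2$ from Lemma~\ref{forms}(i), which differ by an inner-diagonal automorphism. The group of outer diagonal automorphisms has odd order and is inverted by $\beta_2$. So after conjugating $\T_2$ in $\GL_d^\eps(q)$, we may assume that $\beta_1\beta_2^{-1}$ is inner.
\end{proof}

\begin{lemma}\label{A2}
If $d$ is even and $q$ is odd, then $G$ is good.
\end{lemma}
\begin{proof}
Choose $\zeta_1$ of order $N_{d-1}/N_1$, which is odd, and $\zeta_2$ of order $2N_d/N_1$. Put
\begin{align*}
\T_1&=\T\big((X-1)^d,\ (X+1)P_{d-1}(\zeta_1)\big),\\
\T_2&=\T\big((X-1)^{d-2}(X+1)^2,\ P_d(\zeta_2)\big).
\end{align*}
Modulo $\mu$, the order of $\zeta_1$ is $o(\zeta_1)/\gcd(d-1,N_1)$, and $w_1$ has projective order $2o(\zeta_1)$. The order of $\zeta_2$ modulo $\mu$ is the projective order of $w_2$, and is at least $2N_d/N_1^2$. So Lemma~\ref{gen} applies to both pairs.

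All entries of $\T_1$ have odd order and have the eigenvalue $1$, so $\T_1$ is centre-free. A power of $w_2$ with an eigenvalue in $\mu$ is scalar, and the semisimple part of $x_2$ is an involution. With Lemma~\ref{unip}(i), this shows that the images in $G/Z(G)$ are disjoint.

In both triples $f=h^2$, where $h$ is a product of factors $X\pm1$. So $U=h(x)V$ has dimension $d/2$ and is totally isotropic for $J$. If $\eps=+$, the two forms $J$ are therefore hyperbolic, hence congruent.

If $\eps=-$, write $J(u,u')=\langle u,\sigma u'\rangle$, where $\langle\ ,\ \rangle$ is the invariant hermitian form and $\sigma$ is semilinear. Then $\beta$ is conjugation by $\sigma$, and we may scale $J$ so that $\sigma^2=1$. On the fixed space $V_0$ of $\sigma$ the two forms agree, so they are symmetric and take values in $\GF(q)$. As $\sigma$ inverts $x$, it preserves $U$. Hence $V_0$ is hyperbolic. An isometry between the two spaces $V_0$ extends to a unitary map which conjugates one $\sigma$ to the other.

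For either sign, we may thus conjugate $\T_2$ so that $\beta_1=\beta_2$.
\end{proof}

\subsection{Symplectic groups}

Let $G=\Sp_{2n}(q)$. Then $q\ge7$ if $n=2$, and $q\ge3$ if $n=3$. All the maps $c$ are similitudes with multiplier $-1$, so they induce automorphisms in a single coset of $\Inn(G)$.

\begin{lemma}\label{C1}
If $q$ is even, then $G$ is good.
\end{lemma}
\begin{proof}
Let $\T_1=\T(R_n(\zeta),R_n(\zeta'))$, where $\zeta$ and $\zeta'$ have order $q^n+1$ and give different polynomials. Define $\T_2$ in the same way with the order $q^n-1$. Such choices exist because $\varphi(q^n\pm1)>2n$, with one exception: for $\Sp_8(2)$ we take $\T_2=\T(\Phi_{15},\Phi_3\Phi_9)$. By Lemma~\ref{forms}(iv) there is no invariant quadratic form, and Lemma~\ref{gen} applies. The orders in $\T_1$ are prime to those in $\T_2$.
\end{proof}

\begin{lemma}\label{C2}
If $q$ is odd, then $G$ is good.
\end{lemma}
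\begin{proof}
Let $r$ be a Zsigmondy prime for $p^{2an}-1$. Take $f=(X-1)^{2n}$ and $g=R_n(\zeta)$ with $o(\zeta)=r$. By Lemma~\ref{gen}, $\T_1=(x,t,w^{-1})$ is a triple of $G$. It is centre-free and is inverted by $c$. An element of prime order in $\Sigma(\T_1)$ has order $r$, or is a unipotent element $u$ for which $u-1$ has odd rank. So it suffices to find a second inverted triple whose entries have reducible characteristic polynomials and have no eigenvalue $\pm1$. For then their orders are prime to $r$, and their Jordan blocks occur in pairs.

For a monic self-reciprocal $h$ of degree $2n$, write $h=X^n\wt h(Y)$ and put
$$D(h)=\wt h(2)\wt h(-2)=(-1)^nh(1)h(-1).$$
If $h$ is irreducible, then $D(h)$ is the norm of a non-square $\theta^2-4$ in $\GF(q^n)$, so it is a non-square. Thus we want $D$ to be a non-zero square for all three entries.

Take $g=R_n(\zeta)$ with $o(\zeta)=q^n-1$. Then $D(g)$ is a non-zero square and $\wt g(0)\ne0$. For $\kappa\in\GF(q)\setminus\{0,1\}$, define $f$ by
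$$\wt f=\kappa\wt g+(1-\kappa)Y^{n-2}(Y^2-4).$$
Then $f$ is prime to $g$, and $f(\pm1)=\kappa g(\pm1)$, so $D(f)=\kappa^2D(g)$. By Lemma~\ref{gen}, $\T_2=(x,w,(xw)^{-1})$ is a triple of $G$. It is inverted by $xc$.

Let $k$ be the characteristic polynomial of $xw=x^2t$. We have
$$2x^2(X^2-x^2)^{-1}=x(X-x)^{-1}+x(-X-x)^{-1},$$
so \eqref{rankone} gives $2k(X^2)=f(X)g(-X)+f(-X)g(X)$. Hence $k(1)=\kappa g(1)g(-1)$ and $k(-1)=\wt f(0)\wt g(0)$, and so
$$D(k)=\kappa\wt f(0)\wt g(0)D(g).$$
If $n\ge3$, then $\wt f(0)=\kappa\wt g(0)$ and any $\kappa$ will do. If $n=2$, then $\wt f(0)/(\kappa\wt g(0))=1-4(\kappa^{-1}-1)/\wt g(0)$ takes $q-2$ different values. As $q\ge7$, one of them is a non-zero square.
\end{proof}

\subsection{Spin groups}

Now $G=\Spin_d^\eta(q)$ with $d\ge7$. For odd $q$ we construct the triples in $\Omega_d^\eta(q)$ and lift them by Lemma~\ref{orth}.

\begin{lemma}\label{Bn}
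If $d=2n+1$ and $q$ is odd, then $G$ is good.
\end{lemma}
\begin{proof}
Let $\zeta_1$ and $\zeta_2$ have the coprime orders $(q^n\pm1)/2$, labelled so that $o(\zeta_1)$ is odd. Put $f_i=(X-1)R_n(\zeta_i)$. This is the characteristic polynomial of a square in $\SO_d(q)$, so $x_i\in\Omega(V)$. Put $g_1=(X+1)^{d-4}(X^2+1)^2$, and let
$$\T_1=\T(f_1,g_1),\qquad\T_2=\T\big(f_2,(X+1)^d\big).$$
The polynomials $\wt g$ are $(Y+2)^{n-2}Y^2$ and $(Y+2)^n$, so $\iota\equiv1$ for both triples. By Lemma~\ref{orth}(iii), $\T_1$ has a centre-free lift.

Suppose that $(n,p)\ne(3,3)$. Then Lemma~\ref{gen} applies to both pairs. The involutions in $\Sigma(\T_1)$ and $\Sigma(\T_2)$ have $(-1)$-eigenspaces of dimensions $4$ and $2n$ respectively. With Lemma~\ref{unip}(iii), this shows that the triples are disjoint.

Suppose that $n=p=3$ and $q\ge9$. Consider the three triples
$$\T\big((X-1)R_3(\zeta),g_1\big),\quad\T\big((X-1)R_3(\xi),(X+1)R_3(\xi')\big),\quad\T\big(f(X),-f(-X)\big).$$
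Here $o(\zeta)=q^2-q+1$; the elements $\xi$ and $\xi'$ have order $q^2+q+1$ and give different polynomials; and $f=(X-1)^3R_2(\psi)$ with $o(\psi)=(q^2+1)/2$. Lemma~\ref{gen} applies to each. These three orders are odd and pairwise coprime. The unipotent elements in the first and third triples have types $(3,2,2)$ and $(3,1^4)$. So the triples are pairwise disjoint. The first two have centre-free lifts, and two of the three have the same $\iota$ modulo squares. These two show that $G$ is good.

Finally let $n=q=3$. We keep $\T_1$, for which $o(\zeta_1)=13$, and take
$$\T_2=\T\big((X-1)\Phi_{14},\ (X+1)(X^2+1)^3\big).$$
Here $\wt f=Y^3-Y^2-2Y+1$ and $\wt g=Y^3$, so $\iota=8^3(-1)^3=1$ in $\GF(3)$. Neither polynomial is $X^7\pm1$, so $H$ is primitive. The semisimple part of $w_2$ has a primitive fourth root of unity as an eigenvalue of multiplicity $3$. This does not happen in $\pm\Sym(9)$. Nor does it happen in $W(\E_7)$, which has only two degrees divisible by $4$. So $H\ge\Omega_7(3)$. The elements of prime order in $\Sigma(\T_2)$ have order $7$, or are involutions with a $6$-dimensional $(-1)$-eigenspace, or are unipotent of type $(3,3,1)$. So the triples are disjoint.
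\end{proof}

For $d=2n$ we use the following notation. Let $m$ be the largest odd divisor of $q^n-\eta$ which is prime to $q+1$. Choose $\zeta_1$, $\zeta_2$ and $\xi$ of orders $m$, $q^{n-1}+\eta$ and $q+1$, and put
$$f_1=R_n(\zeta_1),\qquad f_2=R_{n-1}(\zeta_2)R_1(\xi).$$
Both are characteristic polynomials of elements of $\Omega_d^\eta(q)$. For $f_2$ with $q$ odd, note that each of the two factors has non-trivial spinor norm. The roots of $f_2$ have orders prime to $m$. We have $m>q^{n/2}+1$, except in two situations.
\begin{itemize}
\item $(n,\eta)=(4,+)$ and $q-1$ is a power of $2$. Then $m=(q^2+1)/\gcd(2,q-1)$ and $f_1=R_2(\zeta_1)^2$.
\item $q=2$ and $(n,\eta)$ is $(6,+)$ or $(9,-)$. Then $m$ is $7$ or $19$.
\end{itemize}

\begin{lemma}\label{Dodd}
If $d=2n$ and $q$ is odd, then $G$ is good.
\end{lemma}
\begin{proof}
Put
$$\T_1=\T\big(f_1,(X-1)^{d-1}(X+1)\big),\qquad\T_2=\T\big(f_2,(X-1)^{d-5}(X+1)^5\big).$$
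The polynomials $\wt g$ are $(Y-2)^{n-1}$ and $(Y-2)^{n-3}(Y+2)^2$. So for both triples $\iota\equiv f_i(1)^{n-1}\equiv(\det V)^{n-1}$. The triple $\T_1$ has a centre-free lift. Unless $G=\Spin_8^+(3)$, Lemma~\ref{gen} applies to both pairs.

The semisimple parts of $x_1$ and $x_2$ have coprime orders, and Lemma~\ref{unip}(ii) separates the powers of $w_1^2$ from those of $w_2^2$. If $f_1$ is a square, then the unipotent part of $x_1$ has type $(2^4)$. No power of $w_2^2$ has this type, as its blocks have odd size. So the triples are disjoint.

For $\Spin_8^+(3)$, replace $\T_1$ by $\T(\Phi_5^2,(X^2-1)R_3(\zeta))$ with $o(\zeta)=13$. Lemma~\ref{gen} applies, there is a centre-free lift, and $\iota\equiv1\equiv\det V$ because $\wt f$ is a square. For $\T_2$ only (G2) fails. But $x_2$ has order $28$, and $W(\E_8)$ has no element of this order, so $\T_2$ still generates. Disjointness follows as before.
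\end{proof}

\begin{lemma}\label{Deven}
If $d=2n$ and $q$ is even, then $G$ is good.
\end{lemma}
\begin{proof}
Assume first that $G\ne\Omega_8^+(2)$. Choose $\zeta_3$ of order $q^{n-1}-\eta$ and put
$$\T_1=\T\big(f_1,(X+1)^d\big),\qquad\T_2=\T\big(f_2,(X+1)^2R_{n-1}(\zeta_3)\big).$$
For $\Omega_{12}^+(2)$ we change the orders of $\zeta_1$ and $\zeta_2$ to $63$ and $11$. Then $f_1$ and $f_2$ are always squarefree. By Lemma~\ref{forms}(iv), both groups $H$ lie in $\mathrm O_d^\eta(q)$, and the two maps $c$ lie in the same coset of $G$.

The entries of $\T_2$ have odd order. Each element of prime order in $\Sigma(\T_2)$ has order prime to $o(x_1)$ or fixes a non-zero vector. No non-trivial power of $x_1$ fixes a non-zero vector, and $w_1$ is unipotent. So the triples are disjoint.

Lemma~\ref{gen} applies, except that (G1) fails for $\T_2$ in $\Omega_8^-(2)$ and for $\T_1$ in $\Omega_{10}^-(2)$ and $\Omega_{18}^-(2)$. That condition was used only to exclude \eqref{shape} and the symmetric groups. Here $\mu=1$, so the two polynomials in \eqref{shape} would have the common root $1$. Also $w$ has order $18$, $16$ or $32$ respectively, and $\Sym(d+2)$ has no such element. So all the triples generate.

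Now let $G=\Omega_8^+(2)$, and take $\T_1=\T(\Phi_{15},(X+1)^8)$. Lemma~\ref{gen} applies, and $c\in G$. Consider elements $x$, $y$ and $z$ with characteristic polynomials $\Phi_9\Phi_1^2$, $\Phi_9\Phi_3$ and $\Phi_5\Phi_1^4$. The first two are regular semisimple. By Theorem~\ref{even}, we may choose them so that $xy=z$ and an element of $G\tau$ inverts $x$ and $z$. Here $\tau$ is inner.

The maximal subgroups with elements of orders $5$ and $9$ are $\Sp_6(2)$, $\Alt(9)$ and $(3\times\PSU_4(2)){:}2$. There are three classes of each, which are permuted by triality, as are the three classes of elements of order $5$. Those containing $z$ are the stabilizers of non-singular vectors, the natural groups $\Alt(9)$, and the stabilizers of anisotropic $2$-spaces. The first do not contain $y$ and the second do not contain $x$. In the third, $x$ and $z$ would act trivially on the $2$-space and $y$ would not. So $\T_2=(z^{-1},x,y)$ is a triple of $G$. All elements of prime order in $\Sigma(\T_2)$ have odd order and fix a non-zero vector, so $\T_2$ is disjoint from $\T_1$.
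\end{proof}

\section{Exceptional groups}\label{S5}

In this section $G$ is a simply connected group of exceptional type, not a Suzuki group, with $|G/Z(G)|>10^8$. We write $\Phi_e$ for $\Phi_e(q)$. All our triples are inverted by elements of $G\tau$, so the coset condition holds automatically.

Table~\ref{tori} lists cyclic maximal tori $T$, generated by regular elements, with $n_T=|N_G(T)/T|$ and the maximal overgroups of $T$. This information comes from Weigel \cite{We}, and from the tables of overgroups in \cite[Section 2]{GM1} and \cite[Section 2]{GM2}. Each overgroup shown contains $N_G(T)$, and it is the only member of its class which contains $T$. The following additions are needed.
\begin{itemize}
\item For $\G_2(q)$ with $3\mid q$, and for $\F_4(q)$ with $q$ even, there are two overgroups of the given shape, from classes exchanged by a graph automorphism.
\item For $\E_7(q)$ and $\eps=+$, there are also two opposite parabolic subgroups, whose intersection lies in the overgroup shown.
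\item There are also $\PSL_2(13)$ in $\G_2(4)$ when $|T|=13$; the groups ${}^2\F_4(2)$ and $\PSL_4(3).2$ in $\F_4(2)$ when $|T|=13$; and the preimages of $\F_4(2)$ and $\mathrm{Fi}_{22}$ in ${}^2\E_6(2)$ when $|T|=39$.
\end{itemize}

\begin{table}[ht]
\caption{Tori and their overgroups}\label{tori}
\renewcommand{\arraystretch}{1.2}\small
\begin{tabular}{|c|c|c|c|}\hline
$G$&$|T|$&$n_T$&overgroup\\\hline
${}^2\G_2(q)$&$q\pm\sqrt{3q}+1$&6&$T.6$\\
${}^2\F_4(q)$&$q^2+q+1\pm\sqrt{2q}(q+1)$&12&$T.12$\\
$\G_2(q)$&$q^2+\eps q+1$&6&$\SL_3^\eps(q).2$\\
${}^3\D_4(q)$&$\Phi_{12}$&4&$T.4$\\
$\F_4(q)$&$\Phi_{12}$&12&${}^3\D_4(q).3$\\
&$\Phi_8$&8&$\Spin_9(q)$\\
$\E_6^\eps(q)$&$q^6+\eps q^3+1$&9&$\SL_3^\eps(q^3).3$\\
&$(q^2+\eps q+1)\Phi_{12}$&12&$((q^2+\eps q+1)\times{}^3\D_4(q)).3$\\
$\E_7(q)$&$(q-\eps)(q^6+\eps q^3+1)$&18&$N_G(\E_6^\eps(q))$\\
$\E_8(q)$&$\Phi_{30}$, $\Phi_{15}$&30&$T.30$\\\hline
\end{tabular}
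\end{table}

Except for ${}^3\D_4(q)$, the table gives two tori $T_1$ and $T_2$, whose images in $G/Z(G)$ have coprime orders. We number them in the order shown, with two provisos. For $\G_2(q)$ we require $|T_1|$ to be prime to $3$. For $\E_7(q)$ with $q$ odd we require $|T_1|\equiv2\pmod4$. In all cases $T_1=T_1^0\times Z(G)$ with factors of coprime orders. We put $T_2^0=T_2$. A generator of $T_i^0$ is regular, and has the same maximal overgroups as $T_i$.

\subsection{Even characteristic}

\begin{theorem}\label{exeven}
If $q$ is even, then $G$ is good.
\end{theorem}
\begin{proof}
Unless we say otherwise, we apply Theorem~\ref{even}(i) with $C_1=C_2$ the class of a generator of $T_i^0$, and with an element $z_i$ which has no conjugate in an overgroup of $T_i$. This gives an inverted triple $\T_i$.

For the following groups, choose $z_1$ and $z_2$ of the orders shown.
$$\begin{array}{c|ccccc}
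G&{}^2\F_4(q)&\E_6(q)&{}^2\E_6(q)&\E_7(q)&\E_8(q)\\\hline
o(z_1)&q-1&r_4&r_4&r_7&r_{24}\\
o(z_2)&q+1&r_5&r_{10}&r_{14}&r_{20}
\end{array}$$
For $\E_7(q)$ we take $T_1$ to have $\eps=+$. For ${}^2\E_6(2)$, we change the class $C_2$ used for $\T_2$ to a class of elements of order $17$, which is regular. No overgroup of $T_2$ has order divisible by both $11$ and $17$. In all these cases $\T_1$ is centre-free, and its orders are prime to the orders of the images of the entries of $\T_2$ in $G/Z(G)$.

\emph{The groups $\F_4(q)$.} For $q>2$, let $z_1$ have order $q^2+1$, which is prime to $|{}^3\D_4(q).3|$. For $q=2$, let $z_1$ have order $15$, with $z_1^5$ in a long root subgroup $\SL_2(2)$. No overgroup of $T_1$ has an element of order $15$.

For $\T_2$, let $L$ and $L'$ be commuting subgroups $\SL_3(q)$, generated by long and by short root subgroups respectively. Let $y$ be the product of an element of order $r_3$ in $L$ and an element of order $q^2-1$ in $L'$. Then $y$ is regular. Let $z_2\in L'$ have order $r_3$. The two overgroups of $T_2$ have cyclic Sylow $r_3$-subgroups. In one of them the elements of order $r_3$ are conjugate into $L$, and in the other they are conjugate into $L'$. So neither overgroup meets both $y^G$ and $z_2^G$. We apply Theorem~\ref{even}(i) with $C_2=y^G$.

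The orders in the two triples are coprime if $q>2$. If $q=2$, they share only the prime $3$. The elements of order $3$ then come from a long and from a short $\SL_2(2)$, and these are not conjugate.

\emph{The groups $\G_2(q)$.} Let $z$ and the elements of $C_1=C_2$ generate conjugates of $T_i$. If $|T_i|=13$, choose $z\notin C_1$. Three elements of order $13$ with product $1$ which generate $\PSL_2(13)$ are conjugate. So the solutions which do not generate $G$ are exactly those in the subgroup $M=\SL_3^\eps(q)$ containing $z$. Now $C_1\cap M$ is the union of two regular classes of $M$. By Theorem~\ref{even}(i) applied to $M$, the number of solutions in $M$ is a sum of four odd numbers. Theorem~\ref{even}(ii) gives an inverted triple whose entries all have order $|T_i|$.

\emph{The groups ${}^3\D_4(q)$.} A generator $x$ of $T_1$ has four conjugates in $T_1$, and these have at most ten pairwise products. As $|T_1|\ge13$, we can choose $z_1\in T_1\setminus\{1\}$ different from all these products. Two conjugates of $x$ with product $z_1$ then generate $G$. This choice follows \cite[Lemma 2.7]{FMP}.

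By \cite[Section 2]{GM2}, $G$ has a regular class of elements of order $\Phi_3$, and a class of elements of order $(q^3+1)(q-1)$, such that no maximal subgroup meets both. For $q=2$ these are the classes $7D$ and $9A$. We take $C_1=C_2$ to be the first class and $z_2$ in the second. These orders are prime to $\Phi_{12}$.
\end{proof}

\subsection{Odd characteristic}

Table~\ref{data} gives the type of $K$, from which $\gamma$ and $|\Omega|$ are found, and the bound $m$ from \cite{Lu}. For $\G_2(q)$ with $3\mid q$ we may take $m=q^4+q^2+1$. We have $\gamma\ge1/q$ for ${}^2\G_2(q)$. In all other cases $\gamma\ge\frac23q^{-\ell}$, where $\ell$ is the rank of $\mathbf G$. For $\G_2(q)$ we use the exact value $\gamma=q^{-2}(1-q^{-2})^3/(1-q^{-6})$.

\begin{table}[ht]
\caption{Data for odd $q$}\label{data}
\renewcommand{\arraystretch}{1.2}\small
\begin{tabular}{|c|c|c|}\hline
$G$&$K$&$m$\\\hline
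${}^2\G_2(q)$&$2\times\PSL_2(q)$&$q^2-q+1$\\
$\G_2(q)$&$\A_1(q)\A_1(q)$&$q^3-1$\\
${}^3\D_4(q)$&$\A_1(q)\A_1(q^3)$&$q\Phi_{12}$\\
$\F_4(q)$&$\A_1(q)\mathrm C_3(q)$&$q^8+q^4+1$\\
$\E_6^\eps(q)$&$\mathrm C_4(q)$&$q\Phi_8(q^6+\eps q^3+1)$\\
$\E_7(q)$&$\A_7^\pm(q)$&$q^{17}$\\
$\E_8(q)$&$\D_8(q)$&$q^{29}$\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{exodd}
If $q$ is odd, then $G$ is good.
\end{theorem}
\begin{proof}
For ${}^3\D_4(q)$, let $T_2$ be a cyclic maximal torus of order $(q^3-1)(q+1)$; it has $n_T=4$. To construct $\T_i$, we apply Theorem~\ref{odd} with $S_1$ the set of conjugates of generators of $T_i^0$. Thus $k_1=\varphi(|T_i^0|)/n_{T_i}$. We take $S=S_1$, with the following exceptions when $i=2$.
\begin{itemize}
\item For $\F_4(3)$, the set $S$ consists of the conjugates of all regular elements of $T_2$, and $k=10$.
\item For $\G_2(q)$ and ${}^3\D_4(q)$, put $j=1$ and $j=3$ respectively. Then $S$ consists of the regular elements in the two classes of cyclic maximal tori of orders $(q^j\mp1)(q\pm1)$.
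\end{itemize}
The tori in the second item have $n_T=4$. Their non-regular elements form the union of the subgroups of orders $q^j\mp1$ and $q\pm1$ (see \cite{DM} for $j=3$). So there $k=(q^j-1)(q-1)/2$.

With these choices $\T_1$ is centre-free, and the images of the two triples in $G/Z(G)$ have coprime orders. It remains to verify \eqref{ineq}.

\emph{Bounds for $\nu$.} Let $b\in\Omega$ invert $T=T_i$ and $y\in S$, and suppose that $\langle T,y\rangle\ne G$. This subgroup is normalized by $b$. Where $T$ lies in two opposite parabolic subgroups, $b$ exchanges them. So $y$ lies in a non-parabolic maximal overgroup $M$ of $T$.

For ${}^2\G_2(q)$, $\E_6^\eps(q)$, $\E_8(q)$, and $T_1$ in ${}^3\D_4(q)$, we use $\nu\le|M|$. For $T_2$ in ${}^3\D_4(q)$, Kleidman's list \cite{Kl} shows that the maximal overgroups are two opposite parabolic subgroups, the centralizer of the involution of $T_2$, and the normalizer of the subgroup of order $\Phi_3$. So there
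$$\nu\le q^4(q^6-1)(q^2-1)+2\Phi_3|\SL_3(q)|.$$

In the other cases we use the fact that $by$ is an involution. Let $L$ be a simple group of Lie type over $\GF(q)$, not a Suzuki or Ree group, whose algebraic group has Borel subgroups of dimension $e$. By \cite[Proposition 1.3]{LLS}, $\Aut(L)$ has fewer than $2(q+1)q^{e-1}$ involutions. For the two tori of $\F_4(q)$ this gives $\nu\le2(q+1)q^{15}$ and $\nu\le4(q+1)q^{19}+1$. For $\E_7(q)$ it gives $\nu<q^{45}$.

For $T_2$ in $\G_2(q)$, each overgroup has $q^2(q^2+\eps q+1)+q^2(q^3-\eps)$ involutions. For $T_1$ in $\G_2(q)$ we need a better bound. Here $y$ has odd order, so it lies in $\SL_3^\eps(q)$. On this group $b$ induces a Chevalley involution with centralizer $\SO_3(q)$, and $S$ meets it in $2k$ regular classes. By Lemma~\ref{tau}(ii), each overgroup contributes $2kq(q^2-1)$ to $\nu$.

\emph{The inequality.} Since $1-1/r\ge r^{-1/12}$ for $r\ge7$, every positive integer $h$ satisfies
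$$\varphi(h)\ge h^{11/12}\prod_{r\mid h,\ r\le5}(1-1/r),$$
where $r$ runs over primes. This gives lower bounds for $\delta_1$ and $\delta$. Inequality \eqref{ineq} is a consequence of either of the following:
\begin{enumerate}
\item $\delta_1=\delta$, $\delta^3m\ge2$ and $\delta^2\ge4\nu/|\Omega|$;
\item $\delta>1/4$, $\delta_1m>25$ and $\nu/|\Omega|<1/50$.
\end{enumerate}
Substituting the bounds above, we obtain (ii) for $T_2$ in $\G_2(q)$ with $q\ge7$ and in ${}^3\D_4(q)$ with $q\ge5$. We obtain (i) in all other cases, apart from those in Table~\ref{small}. There $\Lambda$ denotes the left side of \eqref{ineq}, which we evaluate directly. In each row $\Lambda>\nu/|\Omega|$.
\end{proof}

\begin{table}[ht]
\caption{The remaining cases of \eqref{ineq}}\label{small}
\renewcommand{\arraystretch}{1.2}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$G$&$|T|$&$k_1$&$k$&$\gamma\approx$&$m$&$\Lambda>$&$\nu/|\Omega|<$\\\hline
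${}^2\G_2(27)$&19&3&3&0.0383541&703&0.0025&0.00023\\
$\G_2(5)$&31&5&5&0.0353917&124&0.0031&0.00295\\
$\G_2(5)$&21&2&8&0.0353917&124&0.014&0.0091\\
$\G_2(7)$&43&7&7&0.0191842&342&0.0020&0.0008\\
${}^3\D_4(3)$&73&18&18&0.0108236&219&0.016&0.00001\\
${}^3\D_4(3)$&104&12&26&0.0108236&219&0.043&0.015\\
$\F_4(3)$&73&6&6&0.0084477&6643&0.000014&0.0000045\\
$\F_4(3)$&82&5&10&0.0084477&6643&0.0026&0.00072\\\hline
\end{tabular}
\end{table}

\section{Double covers of $\Alt(n)$}\label{S6}

\begin{theorem}\label{alt}
If $n\ge13$, then $2\udot\Alt(n)$ is good.
\end{theorem}
\begin{proof}
For odd $k,l\le n$ with $k+l>n$, put
$$x=(1,2,\dots,k),\qquad y=(n,n-1,\dots,n-l+1).$$
Then $xy$ is a cycle of length $j=2n+1-k-l$. For $\T_1$ and $\T_2$ we take $(k,l,j)$ to be
\begin{align*}
&(n-4,n-4,9)\text{ and }(n-2,n,3)&&\text{if $n$ is odd,}\\
&(n-3,n-3,7)\text{ and }(n-1,n-1,3)&&\text{if $n$ is even.}
\end{align*}
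The group $\langle x,y\rangle$ is transitive. As $k>n/2$, the size of any proper block divides $\gcd(k,n)$. This is $1$, unless $k=n-3$, when it may be $3$; and the $7$-cycle then excludes blocks of size $3$. So the group is primitive. It contains a cycle with at least three fixed points, so it is $\Alt(n)$ by \cite{Jones}. Comparing the sizes of supports shows that the triples are disjoint.

Let $b$ reverse each of the intervals $[1,n-l]$, $[n-l+1,k]$ and $[k+1,n]$. Then $b$ inverts $x$ and $y$. It is a product of $\lfloor(n-1)/2\rfloor$ transpositions, so its sign is the same for both triples. The automorphism of $2\udot\Alt(n)$ induced by $b$ inverts the lifts of $x$ and $y$ which have odd order.

Finally, $\T_1$ is transitive of genus zero, since $(k-1)+(l-1)+(j-1)=2n-2$. By a theorem of Serre \cite{Serre}, the product of the odd order lifts of its entries is $(-1)^e$, where $8e=(k^2-1)+(l^2-1)+(j^2-1)$. As $k=l$ and $j\in\{7,9\}$, the integer $e$ is even. So $\T_1$ lifts to a triple of elements of odd order, and this triple is centre-free.
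\end{proof}

\section{Proofs of the main theorems}\label{S7}

\begin{proof}[Proof of Theorem~\ref{new}]
The classical groups are good by the lemmas of Section~\ref{S4}; for even $q$ the odd-dimensional spin groups are symplectic. The exceptional groups are good by Theorems~\ref{exeven} and \ref{exodd}, and $2\udot\Alt(n)$ is good by Theorem~\ref{alt}. Now apply Lemma~\ref{centre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $\Alt(5)$ is not a Beauville group, and $\M_{11}$ and $\M_{23}$ have no strongly real structure \cite{F1}. For the converse we use the classification of the finite simple groups. The other alternating groups, the groups $\PSL_2(q)$, the Suzuki groups, the other sporadic groups and the Tits group are covered by \cite{FG,FJ,F1,F2}. Theorem~\ref{new} covers all remaining groups of order greater than $10^8$. This leaves $\PSL_3(q)$ for $3\le q\le9$, $\PSU_3(q)$ for $3\le q\le11$, and
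\begin{gather*}
\PSL_4(3),\ \PSL_5(2),\ \PSU_4(2),\ \PSU_4(3),\ \PSU_5(2),\\
\PSp_4(4),\ \PSp_4(5),\ \Sp_6(2),\ \G_2(3).
\end{gather*}
These $22$ groups are covered by the computation reported in \cite[Section 2]{F2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainq}]
Each simple group has only finitely many covers, and only finitely many alternating groups and groups of Lie type have exceptional Schur multipliers. So all but finitely many quasisimple groups are Suzuki groups, groups $\SL_2(q)$ or $\PSL_2(q)$ with $q>5$, or groups $G/Z$ as in Theorem~\ref{new}. The result follows from \cite{F2}, \cite{FJ} and Theorem~\ref{new}.
\end{proof}

\end{document}
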